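# On Antonov's stability theorem for non-spherical galaxies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antonov's theorem is extended to a class of non-spherical equilibria of the gravitational Vlasov–Poisson system that depends on an arbitrary function. The class contains Lynden-Bell's flattened models and solid tori. Their nonlinear stability under axisymmetric perturbations is derived from an inequality on the hyperbolic plane. The isolatedness hypothesis of Guo and Rein is also removed for a broad class of axisymmetric minimizers.

&nbsp;

A central problem of stellar dynamics is to decide which equilibria of the Vlasov–Poisson system
$$\partial_t f+v\cdot\nabla_x f+\nabla\psi_f\cdot\nabla_v f=0,\qquad \psi_f=\frac1{4\pi|x|}*\rho_f,\qquad \rho_f=\int_{\mathbb R^3} f\,dv$$
are stable. For isotropic spherical models it is enough that $f$ decrease with the particle energy. This principle goes back to Antonov [2] and Doremus, Feix and Baumann [8], and its nonlinear form is due to Lemou, Méhats and Raphaël [13]. Much less is known without spherical symmetry. Guo and Rein [11] proved that certain sets of energy-Casimir minimizers are stable under axisymmetric perturbations, and that a single minimizer is stable if it is isolated. Their method does not decide whether a given model is stable.

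Write $x=(x_1,x_2,z)$, $R^2=x_1^2+x_2^2$, and
$$e=\psi(x)-\tfrac12|v|^2,\qquad \ell=x_1v_2-x_2v_1 .$$
A *steady state* with ansatz $F$ is a function $f_0=F(e,\ell)$ such that $\psi=\psi_{f_0}$ is axisymmetric and $0<\psi\le C(1+|x|)^{-1}$. Its density is denoted by $\rho$. The classical non-spherical example was found by Lynden-Bell [14] in 1962:
$$\psi=\big[(1+|x|^2)^2-4\kappa R^2\big]^{-1/4},\qquad F=c_1(3-4\kappa)\,e_+^{7/2}+c_2\,\kappa(1-\kappa)\,\ell^2e_+^{13/2}. \tag{1}$$
Here $c_1,c_2$ are positive numerical constants. As $\kappa$ runs from $0$ to $3/4$, the model passes from Plummer's sphere to a ring whose density vanishes on the axis. Lynden-Bell had doubts about the stability of such rings (see [6]), and to my knowledge no stability theorem has been proved for any $\kappa>0$. This note shows that Antonov's principle holds for monotone models with the homogeneity of (1),
$$F(\lambda e,\lambda^{-3/2}\ell)=\lambda^{7/2}F(e,\ell).$$

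Nonnegative data in $C_c^1(\mathbb R^6)$ launch global classical solutions [16]. These are transported by a measure-preserving flow and conserve
$$H(f)=\tfrac12\iint|v|^2f-\tfrac12\|\psi_f\|^2,\qquad \|h\|^2=\int_{\mathbb R^3}|\nabla h|^2dx .$$
For axisymmetric data the flow also preserves $\ell$. Put $\|f\|_*=\iint(1+|v|^2)|f|$.

Call $f_0$ *stable* if the following holds for all $K>\|f_0\|_\infty$ and $\varepsilon>0$. Whenever $f(0)\in C^1_c$ is axisymmetric, $0\le f(0)\le K$, and $\delta=\|f(0)-f_0\|_*$ is small enough, there is at every time $t$ a translate $f$ of $f(t)$ along the axis with
$$\|f-f_0\|_*<\varepsilon,\qquad \|\psi_f-\psi\|^2\le C(f_0,K)\,\delta .$$

**Theorem 1.** *Let $\omega\ge0$ be a locally bounded Borel function on $\mathbb R$, and let*
$$F(e,\ell)=\int_0^{e_+}\tau^{5/2}\,\omega(\tau^{3/2}\ell)\,d\tau . \tag{2}$$
*Then every steady state with ansatz $F$ is stable. In particular, the models (1) are stable for $0\le\kappa\le3/4$.*

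No smallness, minimality or spectral condition is imposed. The models (1) correspond to $\omega(J)=a+bJ^2$, and a factor $1+c\operatorname{sgn}J$ with $|c|\le1$ sets them rotating. The Appendix shows that a steady state exists for every nontrivial $\omega$ of polynomial growth, and that compact solid tori occur.

The proof takes place on the meridian half-plane $M=\{(z,R):R>0\}$, regarded as the hyperbolic plane with gradient $D=R\nabla$ and measure $d\nu=R^{-2}dR\,dz$. Let $X$ be the space of axisymmetric functions in $\dot H^1(\mathbb R^3)$. We use the transfer of the Dirichlet integral to $M$ from Beckner [3], [4]: if $h=R^{-1/2}\eta$ with $\eta\in C_c^\infty(M)$, then
$$-\Delta h=R^{-5/2}L\eta,\quad L=-R^2(\partial_R^2+\partial_z^2)-\tfrac14,\qquad \|h\|^2=2\pi\int_M\big(|D\eta|^2-\tfrac14\eta^2\big)d\nu . \tag{3}$$
The axis has zero capacity, so these functions are dense in $X$. Hence the isometries of $M$ act unitarily on $X$. The essential estimate is a Poincaré inequality for radial functions on $M$.

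**Theorem 2.** *Let $u\in C^2(M)$ be positive, radial about a point, and vanishing at infinity, with $g=Lu\ge0$. For $J\ne0$ set*
$$W(\tau)=\tau+\frac{J^2}{2\tau^3},\qquad n(u)=\frac{16}9\int_0^\infty\tau^3\big(u-W(\tau)\big)_+d\tau .$$
*Then every $\zeta\in H^1_{\rm loc}(M)$ that is radial about the same point satisfies*
$$\min_{\theta\in\mathbb R}\int_M n'(u)(\zeta-\theta)^2d\nu\le\int_M\frac{n(u)}{g+u/36}\,|D\zeta|^2d\nu . \tag{4}$$

The link with dynamics is a quadratic form of the type introduced by Guo and Lin [10]. With $F'=\partial_eF$, put
$$A(h)=\|h\|^2-\inf_\chi\iint F'(e,\ell)\big(h(x)-\chi(e,\ell)\big)^2dx\,dv,\qquad V=\int F'(e,\ell)\,dv,$$
where $\chi$ runs over Borel functions. Theorem 3 below shows that stability follows from
$$A(h)>0\quad\text{for all } h\in X \text{ that are not multiples of }\partial_z\psi . \tag{5}$$

*Proof of Theorem 1.* The function $u=R^{1/2}\psi$ is bounded and vanishes at infinity in $M$. Where $e>0$, the quantity $J=e^{3/2}\ell$ satisfies $J^2\le2u^4$. So $\omega$ may be cut off without changing $f_0$, and we assume that it is bounded. Theorem 3 then applies with $e_0=0$ and $k=7/2$, and it remains to verify (5).

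Fix $x$ off the axis. The map $v\mapsto(e,\ell)$ carries $dv$ to $2\pi R^{-1}de\,d\ell$ on the set $e+\ell^2/2R^2<\psi$. In the variables $\tau=R^{1/2}e$ and $J$ this gives
$$F'\,dv=2\pi R^{-2}\,\tau\,\omega(J)\,d\tau\,dJ\qquad\text{on }\{\tau>0,\ W(\tau)<u\}. \tag{6}$$
Define
$$m(u)=\int_0^\infty\tau\big(u-W(\tau)\big)_+d\tau,\qquad g(u)=2\pi\int_{\mathbb R}\omega(J)\,m(u)\,dJ,$$
where the dependence of $m$ and $n$ on $J$ is suppressed. Then $g\in C^1$ and $0\le g'(u)\le Cu^4$. Moreover
$$V=R^{-2}g'(u),\qquad \rho=R^{-5/2}g(u),\qquad Lu=g(u). \tag{7}$$
In particular $u\in C^2(M)$.

The last equation is invariant under the isometries of $M$. Let $o$ be a maximum point of $u$. Given a geodesic through $o$, choose an isometry $\gamma$ that maps the line $z=0$ onto it. The function $R^{-1/2}u\circ\gamma$ lies in $X$ and solves the same equation as $\psi$. It does so weakly across the axis, by density. By the Lemma in the Appendix, $u\circ\gamma$ is symmetric about a line $z=a$ and strictly decreasing in $|z-a|$. It has a maximum on $z=0$, so $a=0$. Thus $u$ is symmetric about every geodesic through $o$, and so it is radial about $o$.

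Next we evaluate the velocity integral. Let $m_i=\int_{W<u}\tau^id\tau$, so that $m'=m_1$ and $n'=\frac{16}9m_3$. The function $\tau^3(u-W)$ vanishes at both ends of the interval $\{W<u\}$ and has derivative $3u\tau^2-4\tau^3$. Integrating this derivative against $1$ and against $1/\tau$ gives
$$3um_2=4m_3,\qquad 3um_1-4m_2=m .$$
Consequently $n'=\frac43um_2=u^2m'-\frac13um$. It follows that $n\le u^2m$, and that for all real $\zeta,\theta$
$$\int_{W<u}\tau\big(u\zeta-\tfrac43\theta\tau\big)^2d\tau=\tfrac13\,u\,m\,\zeta^2+n'(u)(\zeta-\theta)^2 . \tag{8}$$

Write $h\in X$ as $h=\psi\zeta$. By (3), (7) and density,
$$\|h\|^2=2\pi\int_M\big(u^2|D\zeta|^2+ug\zeta^2\big)d\nu .$$
Choose $\chi=\frac43\theta(J)\,e$ in the definition of $A$, with $\theta$ a Borel function. Since $dx=2\pi R^3d\nu$, (6) and (8) give
$$\frac{A(h)}{2\pi}\ge\int_M\big(u^2|D\zeta|^2+\tfrac23ug\zeta^2\big)d\nu-2\pi\int_{\mathbb R}\omega(J)\int_Mn'(u)\big(\zeta-\theta(J)\big)^2d\nu\,dJ . \tag{9}$$

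Split $\zeta=\zeta_0+\zeta_1$, where $\zeta_0$ is the average of $\zeta$ over circles centered at $o$, and put $h_1=\psi\zeta_1$. All the weights in (9) are radial. So its right side is the sum of its values at $(\zeta_0,\theta)$ and at $(\zeta_1,0)$. Take for $\theta(J)$ the minimizer in (4) for $\zeta_0$. Theorem 2 and the bound $2\pi\int\omega\,n\,dJ\le u^2g$ now yield
$$A(h)\ge2\pi\int_M\Big(\frac{u^3}{36g+u}|D\zeta_0|^2+\frac23ug\zeta_0^2\Big)d\nu+A_0(h_1),\qquad A_0(h)=\|h\|^2-\int Vh^2dx . \tag{10}$$
The integral is positive unless $\zeta_0=0$.

To treat $A_0(h_1)$, use geodesic polar coordinates $(r,\alpha)$ about $o$. The function $y=-u_r$ is positive for $r>0$, and differentiating (7) gives $Ly+y/\sinh^2r=g'(u)y$. Hence, for $\eta=R^{1/2}h_1$,
$$A_0(h_1)\ge2\pi\int_M\Big(y^2\big(\partial_r(\eta/y)\big)^2+\frac{\eta_\alpha^2-\eta^2}{\sinh^2r}\Big)d\nu\ge0 . \tag{11}$$
For $\eta\in C_c^\infty(M\setminus\{o\})$ the first relation is an identity. When $\eta$ has mean zero on circles, both terms have nonnegative integral over each circle, by Wirtinger's inequality. Since a point of $M$ has zero capacity, (11) follows in general by approximation and Fatou's lemma.

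Suppose now that $A(h)\le0$. By (10) and (11), $\zeta_0=0$, $A_0(h)=0$, and $R^{1/2}h$ is a combination of $y\cos\alpha$ and $y\sin\alpha$. These two functions span the derivatives of $u$ along the Killing fields $\partial_z$ and $z\partial_z+R\partial_R$. Therefore
$$h=a\,\partial_z\psi+b\,\big(x\cdot\nabla\psi+\tfrac12\psi\big).$$
For the vector field $Y=(0,0,a)+bx$, (7) gives $\operatorname{div}(\rho Y)=Vh+\frac12b\rho$. Here $\rho|Y|=O(|x|^{-4})$ and $Y$ is tangent to the axis, so $\int Vh=-\frac12b\int\rho$. Because $V\le C\psi^4$ is integrable, we may also test $A$ with a constant $\chi$. The best constant gives
$$0\ge A(h)\ge\Big(\int Vh\Big)^2\Big/\int V .$$
Hence $b=0$, which proves (5). ∎

*Proof of Theorem 2.* Use the variable $s=\cosh r$. For radial functions, $d\nu=2\pi\,ds$ and $|D\zeta|^2=(s^2-1)\zeta_s^2$, while
$$-\big((s^2-1)u_s\big)_s=g+\tfrac14u .$$
Thus $u_s<0$. Integrating from $1$ and using that $u$ decreases, we obtain
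$$|u_s|\ge\frac{u}{4(s+1)} . \tag{12}$$

We may assume that $\max u>\min W$. Then $w=n'(u(s))$ is positive on a bounded interval $[1,s_*)$, and $n(u(s))$ vanishes for $s\ge s_*$. For $u>\min W$ the function $n$ is smooth, and $\lambda=n/n'$ satisfies
$$\lambda(u)\le u/5,\qquad \lambda'(u)\ge1/5 . \tag{13}$$
The first bound holds because
$$u^{-5}n=\frac{16}9\int_0^\infty\Big(\tau^3-\tau^4-\frac{J^2}{2u^4}\Big)_+d\tau$$
increases with $u$. The second says that $n^{1/5}$ is concave. To see this, note that $W$ is convex, so that
$$\{(u,\tau,y_1,\dots,y_4):\ 0<y_1,y_2,y_3<\tau,\ \ 0<y_4<u-W(\tau)\}$$
is a convex set. Its five-dimensional section at height $u$ has volume $\frac9{16}n(u)$, and the Brunn–Minkowski inequality gives the concavity.

Now put
$$\beta=(s+1)^{-1/3},\qquad b=(s^2-1)\beta,\qquad \mu=n(u)\,b,\qquad \Lambda=-\frac{\mu_s}{w}=-\big(u_sb+\lambda(u)\,b_s\big).$$
The function $\mu$ vanishes at $1$ and at $s_*$, and $\Lambda$ is bounded. We have
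$$b_s=\frac{5s+1}3\,\beta,\qquad b_{ss}=\Big(\frac{10}9+\frac4{9(s+1)}\Big)\beta .$$
The equation for $u$, followed by (13) and (12), gives
$$\begin{aligned}
\Lambda_s&=\beta\Big(g+\frac u4\Big)-\frac{s-1}3\,\beta\,|u_s|+\lambda'|u_s|\,b_s-\lambda\,b_{ss}\\
&\ge\beta\Big[g+\frac u4+\frac25|u_s|-\frac{2u}9-\frac{4u}{45(s+1)}\Big]\ \ge\ \beta\Big(g+\frac u{36}\Big).
\end{aligned} \tag{14}$$

The rest is the test-function argument of Chen and Wang [5]. For $s_1<s_2$,
$$\big(\zeta(s_2)-\zeta(s_1)\big)^2\le\big(\Lambda(s_2)-\Lambda(s_1)\big)\int_{s_1}^{s_2}\frac{\zeta_s^2}{\Lambda_s}\,ds .$$
Let $Z=\int_1^{s_*}w$. Since $\int_s^{s_*}w\Lambda=\mu(s)=-\int_1^sw\Lambda$,
$$\iint_{s_1<s<s_2}w(s_1)w(s_2)\big(\Lambda(s_2)-\Lambda(s_1)\big)ds_1ds_2=Z\mu(s).$$
Therefore
$$\min_\theta\int w(\zeta-\theta)^2ds=\frac1Z\iint_{s_1<s_2}w(s_1)w(s_2)\big(\zeta(s_2)-\zeta(s_1)\big)^2ds_1ds_2\le\int\frac{\mu}{\Lambda_s}\,\zeta_s^2\,ds .$$
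By (14), $\mu/\Lambda_s\le(s^2-1)\,n/(g+u/36)$. This is (4). ∎

The hidden symmetry can be seen directly in (1). With $s=(1+|x|^2)/2R$, the function $u=[4(s^2-\kappa)]^{-1/4}$ solves
$$Lu=(3-4\kappa)u^5+20\kappa(1-\kappa)u^9 .$$
The time-dependent problem does not have this symmetry. The proof needs only that the lower bound (9) has it, and the one extra zero mode that results is excluded by conservation of mass.

The passage from (5) to nonlinear stability does not require homogeneity. Call a steady state *admissible* if $F(e,\ell)=\int_{-\infty}^eF'(\tau,\ell)\,d\tau$ with $F'$ Borel and
$$0\le F'(\tau,\ell)\le C(\tau-e_0)_+^{k-1}\qquad\text{for }\tau\le1+\sup\psi, \tag{15}$$
where either $e_0>0$ and $k>0$, or $e_0=0$ and $k>3/2$. The right side is read as zero for $\tau\le e_0$. For such states $\rho\in L^1\cap L^\infty$, $\|f_0\|_*<\infty$, $V\in L^{3/2}$, $\psi\in C^1$, and $\psi,\partial_z\psi\in X$. Define
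$$q(s,\ell)=\min\{\tau\ge e_0:F(\tau,\ell)\ge s\},\qquad Q(s,\ell)=\int_0^sq(\sigma,\ell)\,d\sigma .$$

**Theorem 3.** *An admissible steady state that satisfies (5) is stable.*

**Theorem 4.** *Let $f_0$ be admissible, with $e_0>0$ and $F'>0$ for $e>e_0$. Suppose that $f_0$ minimizes $H(f)+\iint Q(f,\ell)$ among nonnegative axisymmetric functions of the same mass. Then (5) holds, and $f_0$ is stable.*

Theorem 4 covers the compactly supported minimizers of [11] that obey (15), including their examples $F=(e-e_0)_+^k\,G(\ell)$ with $0<k<3/2$. No uniqueness or isolatedness is assumed. For isotropic minimizers that assumption was removed by Schaeffer [17]. The proof of Theorem 3 combines the duality argument of [10] with the normalization argument of [12]. A related criterion for rotating gaseous stars is given in [19].

*Proof of Theorem 3.* Lowering $k$ if necessary, assume that $k\le2$. For $\tau>1+\sup\psi$ reset $F'=(\tau-e_0)^{k-1}$. This changes neither $f_0$ nor $A$. Now (15) holds for all $\tau$, and $q$ is bounded on $[0,K]\times\mathbb R$. At each point of phase space define
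$$B(s)=\int_{f_0}^s\big(q(\sigma,\ell)-e\big)d\sigma,\qquad B^*(w)=\int_0^w(w-\tau)F'(e+\tau,\ell)\,d\tau .$$
For $\sigma>0$ with $\sigma\ne f_0$, the difference $q(\sigma,\ell)-e$ has the sign of $\sigma-f_0$. So $B$ is convex and positive away from $f_0$. Young's inequality for $Q$ gives
$$w(s-f_0)\le B(s)+B^*(w). \tag{16}$$

Let $f$ be any axial translate of $f(t)$, and put $\mathcal B(f)=\iint B(f)$. Expanding $H$ about $f_0$, we find
$$\mathcal B(f)-\tfrac12\|\psi_f-\psi\|^2=H(f)-H(f_0)+\iint\big(Q(f,\ell)-Q(f_0,\ell)\big). \tag{17}$$
The right side is conserved and translation invariant, and $\mathcal B(f(0))\le C\delta$. Hence
$$\mathcal B(f)\le\tfrac12\|\psi_f-\psi\|^2+C\delta . \tag{18}$$
For $\chi\in C^1_c((0,\infty)\times\mathbb R)$ let $Q_\chi(s,\ell)=\int_0^s\chi(q(\sigma,\ell),\ell)\,d\sigma$. Then $\iint Q_\chi(f,\ell)$ is conserved as well, and
$$\big|Q_\chi(f,\ell)-Q_\chi(f_0,\ell)-\chi(e,\ell)(f-f_0)\big|\le\|\partial_e\chi\|_\infty B(f).$$
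It follows that
$$\Big|\iint\chi(e,\ell)(f-f_0)\Big|\le C_\chi\big(\delta+\mathcal B(f)\big). \tag{19}$$

Let $d(t)$ be the infimum of $\|\psi_f-\psi\|$ over the translates $f$ of $f(t)$. It is attained when $d(t)<\|\psi\|$, and the optimal $\psi_f-\psi$ is orthogonal to $\partial_z\psi$ in $X$. We claim that there are $\sigma_0,C>0$, independent of the solution and of $t$, such that
$$d(t)\le\sigma_0\quad\Longrightarrow\quad d(t)^2\le C\delta . \tag{20}$$

If this fails, there are optimal translates $f_j$ with
$$\psi_{f_j}-\psi=\sigma_jh_j,\qquad \|h_j\|=1,\qquad \sigma_j\to0,\qquad \delta_j=o(\sigma_j^2).$$
Along a subsequence, $h_j\to h$ weakly in $X$, almost everywhere, and in $L^{9/2}_{\rm loc}$. The limit satisfies $\|h\|\le1$ and $h\perp\partial_z\psi$. Fix $\chi$ as above. By (16), (18) and (19),
$$\sigma_j^2=\iint\sigma_j(h_j-\chi)(f_j-f_0)+O(\sigma_j^3)\le\tfrac12\sigma_j^2+\iint B^*\big(\sigma_j(h_j-\chi)\big)+o(\sigma_j^2). \tag{21}$$

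Almost everywhere,
$$\sigma_j^{-2}B^*\big(\sigma_j(h_j-\chi)\big)\to\tfrac12F'(h-\chi)^2 .$$
To pass to the limit in the integral, choose a ball $\Omega\subset\mathbb R^3$ such that $\chi(e,\ell)=0$ for $x\notin\Omega$. Put $b_j=|h_j|+\|\chi\|_\infty1_\Omega$, and let $b$ be its limit. By (15), the functions above are bounded by a constant times
$$\Gamma_j=\int_{-b_j}^{b_j}(b_j-|\tau|)(e-e_0+\sigma_j\tau)_+^{k-1}d\tau .$$
We have $\Gamma_j\to\Gamma=b^2(e-e_0)_+^{k-1}$ almost everywhere. With $p=k+\frac52\le\frac92$,
$$\int\Gamma_j\,dv\le c_k\,b_j^2(\psi-e_0+\sigma_jb_j)_+^{p-2},\qquad \int\Gamma\,dv=c_k\,b^2(\psi-e_0)_+^{p-2}.$$
The first right side converges to the second in $L^1$ on every ball.

Outside a large ball its integral is uniformly small for large $j$. If $e_0>0$, it is at most $C\sigma_j^4h_j^6$ there. If $e_0=0$, then $p>4$, and it is at most
$$Ch_j^2\psi^{p-2}+C\sigma_j^{-2}|\sigma_jh_j|^p .$$
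The first term is controlled by the tail of $\psi^{p-2}\in L^{3/2}$. For the second, the masses of the $f_j$ are bounded, so $\sigma_jh_j$ is bounded in weak $L^3$. Interpolation with $L^6$ gives
$$\int|\sigma_jh_j|^p\le C\sigma_j^{2p-6}=o(\sigma_j^2).$$

Thus $\limsup\iint\Gamma_j\le\iint\Gamma<\infty$. Fatou's lemma, applied to $C\Gamma_j-\sigma_j^{-2}B^*$, turns (21) into
$$\iint F'(h-\chi)^2\ge1 .$$
The image of $F'dx\,dv$ under $(e,\ell)$ is a Radon measure on $(0,\infty)\times\mathbb R$, and our functions $\chi$ are dense in its $L^2$ space. Therefore $h\ne0$ and $A(h)\le\|h\|^2-1\le0$. Since $h\perp\partial_z\psi$, this contradicts (5), and (20) is proved.

On the set $0\le f\le K$, the map $f\mapsto\psi_f\in X$ and the energy $H$ are continuous for $\|\cdot\|_*$. This follows from the standard bounds
$$\|\psi_f\|\le C\|\rho_f\|_{6/5},\qquad \|\rho_f\|_{5/3}\le C\|f\|_\infty^{2/5}\|f\|_*^{3/5},$$
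applied to differences. Hence $d(t)$ is continuous, and $d(0)<\sigma_0$ for small $\delta$. By (20), $d(t)^2\le C\delta$ for all $t$. By (18), the optimal translates satisfy $\mathcal B(f)\le C\delta$.

Finally, take any sequence of such translates with $\delta_j\to0$. Then $B(f_j)\to0$ in $L^1$, so along a subsequence $f_j\to f_0$ almost everywhere. The masses converge. So do the kinetic energies, which equal $H(f_j)+\frac12\|\psi_{f_j}\|^2$. Scheffé's lemma gives $\|f_j-f_0\|_*\to0$. ∎

*Proof of Theorem 4.* Put $\bar h=\int Vh/\int V$ and $I(h)=\int V(h-\bar h)^2$. We first show that
$$I(h)\le\|h\|^2\qquad\text{for } h\in X. \tag{22}$$
It suffices to take $h\in C_c^\infty$. The function $\varrho(R,y)=\int F(y-\frac12|v|^2,\ell)\,dv$ vanishes for $y\le e_0$. It is $C^1$ in $y$, with bounded derivative for $y\le1+\sup\psi$. So for small $\sigma>0$ there is a constant $c_\sigma=\sigma\bar h+o(\sigma)$ such that
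$$f_\sigma=F(e+\sigma h-c_\sigma,\ell)$$
has the same mass as $f_0$. Since $B(F(e+w,\ell))=\int_0^w\tau F'(e+\tau,\ell)\,d\tau$, integration in $v$ gives
$$\mathcal B(f_\sigma)=\tfrac12\sigma^2I(h)+o(\sigma^2),\qquad \int h\,(\rho_{f_\sigma}-\rho)=\sigma I(h)+o(\sigma).$$
The last integral is at most $\|h\|\,\|\psi_{f_\sigma}-\psi\|$. Minimality and (17) give $\|\psi_{f_\sigma}-\psi\|^2\le2\mathcal B(f_\sigma)$. Together these prove (22).

Now suppose that $A(h)\le0$. As $A(h)\ge\|h\|^2-I(h)\ge0$, equality holds throughout. So the constant $\bar h$ attains the infimum over $\chi$, and
$$\iint F'(h-\bar h)\chi=0\quad\text{for all bounded }\chi,\qquad -\Delta h=V(h-\bar h). \tag{23}$$
Take $\chi=\ell^{2j}(e-e_0)^i/F'$ on the part of the support where $F'>1/N$, and zero elsewhere, and let $N\to\infty$. With $y=(\psi-e_0)_+$, integration in $v$ gives
$$\int(h-\bar h)\,y^{3/2}\,y^i\,(R^2y)^j\,dx=0,\qquad i,j=0,1,2,\dots$$

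By the Lemma we may assume that $\psi$ is even in $z$ and, off the axis, strictly decreasing in $|z|$. The bounded continuous map $(R,z)\mapsto(y,R^2y)$ is therefore injective on $\{y>0,\ R>0,\ z\ge0\}$. By the Weierstrass theorem, the even part of $h-\bar h$ vanishes almost everywhere on $\{y>0\}$. Since $V=0$ outside this set, (23) shows that the even part of $h$ is harmonic. That part is therefore zero.

So $h$ is an odd null vector of the nonnegative form $\|h\|^2-I(h)$. The same is true of $\partial_z\psi$. If $h\ne0$ is any odd null vector, then $|h|\operatorname{sgn}z$ is one too. Hence $|h|$ is superharmonic and positive in $z>0$. As $h$ is continuous, it has one sign there. Two such functions cannot be orthogonal in $L^2(V\,dx)$, so $h$ is a multiple of $\partial_z\psi$. This is (5), and Theorem 3 applies. ∎

As in [11], these results concern axisymmetric perturbations, for which $\ell$ is conserved. They say nothing about bar modes. Some restriction on $F$ beyond monotonicity should also be expected, since axisymmetric instabilities are found numerically in very flat two-integral models [18]. Theorem 1 shows that homogeneity is such a restriction, even though it leaves a function of one variable free.

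## Appendix

The symmetry statement used above is an integral form of the moving plane method [9]. For its counterpart on hyperbolic space see [15].

**Lemma.** *Let $\psi\in X$ be positive and continuous off the axis, and let it solve $-\Delta\psi=\varrho(R,\psi)$ weakly. Suppose that $\varrho(R,0)=0$ and $0\le\partial_y\varrho(R,y)\le Cy^4$ for $0\le y\le\sup\psi$. Then $\psi$ is symmetric about a plane $z=a_0$ and, off the axis, strictly decreasing in $|z-a_0|$.*

*Proof.* On $\{z>a\}$ let $w_a(R,z)=\psi(R,z)-\psi(R,2a-z)$, and let $\Omega_a=\{w_a>0\}$. Testing the equation for $w_a$ with $w_a^+$ and using Sobolev's inequality gives
$$\|w_a^+\|^2\le C\|\psi\|^4_{L^6(\Omega_a)}\|w_a^+\|^2 .$$
So $\Omega_a$ is null whenever $\|\psi\|_{L^6(\Omega_a)}$ is below a fixed threshold. This happens for all large $a$.

Let $a_0$ be the infimum of those $a$ for which $\Omega_{a'}$ is null for every $a'\ge a$. It is finite, because a positive function in $L^6$ cannot be monotone in $z$. For $a\ge a_0$ the function $-w_a$ is nonnegative and superharmonic, so it is either zero or positive.

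If $w_{a_0}<0$, then $1_{\Omega_a}\to0$ almost everywhere as $a\uparrow a_0$. By dominated convergence $\Omega_a$ is null for $a$ slightly below $a_0$, a contradiction. Thus $w_{a_0}=0$. A second plane of symmetry would make $\psi$ periodic in $z$. Hence $w_a<0$ for all $a>a_0$, which is the strict monotonicity. ∎

The last theorem shows how large the class in Theorem 1 is.

**Theorem 5.** *Let $\omega\ge0$ be a Borel function that is not zero almost everywhere and is bounded by a polynomial. Then there is a steady state with ansatz (2). If $\omega$ vanishes near $0$, its density is supported on a compact solid torus with circular cross-section.*

*Proof.* Define $g$ as in the proof of Theorem 1, with $g(u)=0$ for $u\le0$. Scaling gives
$$m(u)=u^3\int_0^\infty\tau\Big(1-\tau-\frac{J^2}{2u^4\tau^3}\Big)_+d\tau .$$
Hence $g(u)/u^3$ is nondecreasing, $g(u)>0$ for large $u$, and $g(u)\le C(u_+^5+u_+^N)$ for some $N\ge5$. The primitive $G$ of $g$ satisfies $0\le4G\le ug$, and $G\ge cu^4$ for large $u$.

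Project $\mathbb R^3$ stereographically onto $S^3\subset\mathbb R^4$, and write $\psi=(2/(1+|x|^2))^{1/2}U$. The function $s=(1+|x|^2)/2R\ge1$ becomes $(\xi_1^2+\xi_2^2)^{-1/2}$, and $u=s^{-1/2}U$. The equation $Lu=g(u)$ becomes
$$-\Delta_{S^3}U+\tfrac34U=s^{5/2}g(s^{-1/2}U). \tag{24}$$
Its right side lies between $0$ and $C(U_+^5+U_+^N)$.

As in Ding [7], work with the functions in $H^1(S^3)$ that are invariant under $O(2)\times O(2)$. Locally they depend on at most two variables, so they embed compactly in $L^p$ for every $p<\infty$. On this space the functional
$$\frac12\int_{S^3}\Big(|\nabla U|^2+\frac34U^2\Big)-\int_{S^3}s^3G(s^{-1/2}U)$$
has a strict local minimum at $0$ and tends to $-\infty$ along the positive constants. It satisfies the Palais–Smale condition because $4G\le ug$. The mountain pass theorem [1] provides a nonzero critical point.

By averaging test functions over the group, this critical point solves (24). It is continuous by elliptic regularity and positive by the maximum principle. Thus $\psi\in X$ is comparable to $(1+|x|)^{-1}$, and by (7) it is the potential of $F(e,\ell)$.

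If $\omega$ vanishes near $0$, then $\{g>0\}=(u_1,\infty)$ for some $u_1>0$. Since $u$ is radial, decreasing and zero at infinity, the set $\{u>u_1\}$ is a hyperbolic disc. This is a Euclidean disc whose closure lies in $R>0$, and its rotation about the axis is the required torus. ∎
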